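# A short proof of the Kennedy–Kroell–Sehnem theorems on primality and ideal intersection for reduced crossed products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kennedy, Kroell and Sehnem characterized primality of reduced crossed products by discrete groups, and the ideal intersection property for FC-hypercentral groups. We give a short proof of both theorems in full, including the intrinsic conditions. It uses only basic properties of injective envelopes and classical results on derivations. It also improves the constant $\sqrt2$ in the separable criterion to $\sqrt3$, which is optimal.

## 1. Statement and background

Let $\alpha$ be an action of a discrete group $G$ on a nonzero C\*-algebra $A$, not necessarily unital or separable. Write $A\rtimes G$ for the reduced crossed product, $\lambda_g$ for its canonical unitary multipliers, and $E$ for the canonical faithful expectation. Let $M$ be the injective envelope of $A$, with the extended action.

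Ideals are closed and two-sided. An ideal $J$ is *regular* if $J=J^{\perp\perp}$, where $\perp$ denotes the annihilator. The action is *prime* if any two nonzero invariant ideals have nonzero intersection. It has the *(regular) ideal intersection property* if every nonzero (regular) ideal of $A\rtimes G$ has nonzero intersection with $A$. A group is *FC-hypercentral* if each nontrivial quotient has a nontrivial finite conjugacy class.

A *block* of $A$ is a nonzero regular ideal $J$ together with a subgroup $H\le G$ such that
$$\alpha_g(J)=J\quad(g\in H),\qquad \alpha_g(J)J=0\quad(g\notin H).$$
In the language of [KKS], the system is *sub-induced* from $(J,H)$. It is *induced* from $(J,H)$ if, moreover, the translates of $J$ generate an essential ideal.

A *marked block* $(J,H,r)$ is a block together with an element $r\in H\setminus\{e\}$ whose $H$-conjugacy class is finite. We always write $\Gamma=C_H(r)$ for the centralizer. Consider the following conditions.

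- **(O)** There are ideals $K,L$ of $A\rtimes G$ with $KL=0$ and $E(K)E(L)\ne0$.
- **(U)** $M$ has a marked block $(J,H,r)$ with $\alpha_r|_J=\operatorname{Ad}u$ for a $\Gamma$-invariant unitary $u$ of $J$.
- **(D)** $A$ has a marked block $(J,H,r)$ and a $\Gamma$-invariant hereditary C\*-subalgebra $B\subseteq J$, generating an essential ideal of $J$, such that $\alpha_r|_B=\exp\delta$ for a \*-derivation $\delta$ of $B$ commuting with $\Gamma$.
- **(V$_c$)** $A$ has a marked block $(J,H,r)$, a nonzero $\alpha_r$-invariant ideal $I\subseteq J$ and a unitary multiplier $v\in\mathcal M(I)$ with the following properties. For each $h\in\Gamma$, the ideal $I\cap\alpha_h(I)$ is essential in both $I$ and $\alpha_h(I)$, and
$$2\sqrt{2-\sqrt{4-\varepsilon_1^2}}+\varepsilon_2<c,\qquad \varepsilon_1=\|\alpha_r|_I-\operatorname{Ad}v\|,\quad \varepsilon_2=\sup_{h\in\Gamma}\|\alpha_h(v)-v\|.$$
The last norm is taken in $\mathcal M(I\cap\alpha_h(I))$.

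**Theorem.** *Conditions* (O), (U) *and* (D) *are equivalent. If $A$ is separable, they are equivalent to* (V$_c$) *for each $0<c\le\sqrt3$. Moreover:*

1. *If the action is prime, then $A\rtimes G$ is prime if and only if these conditions fail. In this case the systems on $A$ and on $M$ are induced from each of their blocks.*
2. *The action has the regular ideal intersection property if and only if these conditions fail.*
3. *If $G$ is FC-hypercentral, the action has the ideal intersection property if and only if these conditions fail.*

### Previous results

With $c=\sqrt2$, parts 1 and 3 are the two main theorems of Kennedy, Kroell and Sehnem [KKS, Theorems 7.3 and 9.3], and part 2 is their Theorem 6.7. Earlier, Rieffel [R] and Hamana [H2] treated primality for finite groups. Geffen and Ursu [GU] treated primality for minimal actions, the intersection property for FC groups, and simplicity for FC-hypercentral groups.

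I know of no proof of the general theorems other than that of [KKS]. It develops an imprimitivity theorem for the injective envelope of $A\rtimes G$, using Green's theorem and monotone complete tensor products. It analyses the centre of that envelope through monotone complete crossed products and "meandering projections". For (D) it adapts the proof of [H2, Theorem 7.3]. For (V$_{\sqrt2}$) it imports [GU, Theorem 7.15], from what Geffen and Ursu call the most involved part of their paper.

### What is new

The contribution is the proof, together with the sharp constant. None of the machinery just listed is used, and no result of [KKS] or [GU] is assumed. There are four main simplifications.

- A block is obtained as a longest nonzero product of central projections (Proposition 4).
- Orthogonal ideals come from the positive and negative parts of one element (Proposition 5). This replaces the imprimitivity theory.
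- Both intrinsic conditions are read off from one ideal of $A\rtimes\mathbb Z$ (Section 4).
- In both converse directions, invariance comes from the supremum of a bounded real cocycle (Section 5).

Several ideas are borrowed. Lemmas 1 and 2 are known, essentially from Hamana's work, and are reproved here. The coefficients in Proposition 3 and the conjugacy class sum in Proposition 5 follow [H2, GU, KKS]. Blocks have an algebraic antecedent in Passman's work on prime crossed products [Pa]. Reading spectral information from ideals of $A\rtimes\mathbb Z$ is in the spirit of [OP] and [H2]. The gluing in Proposition 7 is Arveson's technique [Ar], and the supremum trick is familiar from the Gottschalk–Hedlund theorem. The form of (V$_c$) is due to [GU]. Part 3 uses the pseudo-expectations of [KS] and the Bessel inequality argument of [GU, KKS], which goes back to Bédos and Omland.

## 2. Tools

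Let $\tilde A\subseteq M$ be the minimal unitization of $A$. We abbreviate "unital completely positive" to ucp. A ucp map that fixes a C\*-subalgebra pointwise is a bimodule map over it. Beyond elementary C\*-theory, we use the following facts.

**(T1) Envelopes** [H1, H2]. The algebra $M$ is injective for ucp maps. It is *rigid*: the only ucp map $M\to M$ fixing $A$ pointwise is the identity. The equivariant envelope $I_G(A)\supseteq\tilde A$ has the same two properties for equivariant ucp maps, and is also an injective C\*-algebra.

Below, $N$ denotes either $M$ or $I_G(A)$. The second case is needed only for part 3.

**(T2) Order** [SW]. Injective C\*-algebras, such as the matrix algebras over $N$, are monotone complete. If $y_i\nearrow y$, then $cy_ic^*\nearrow cyc^*$. Padding with zeros gives the same for rectangular matrices $c$. Bounded sets of self-adjoint elements of the centre have suprema in the centre. Every subset $S\subseteq N$ has a *support projection* $s(S)$, characterized by
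$$mS=0\iff m\,s(S)=0\qquad(m\in N).$$

**(T3) Derivations.** Let $B$ be a C\*-algebra acting faithfully and nondegenerately on a Hilbert space, and let $\theta$ be a \*-automorphism of $B$.

- (a) Every \*-derivation of $B$ is $i[d,\cdot\,]$ for a bounded self-adjoint operator $d$ (Kadison–Sakai; [Pe, §8.6]).
- (b) If $\|\theta-\mathrm{id}\|<1$, the power series $\log\theta$ defines a \*-derivation [Pe, 8.7.7].
- (c) If $\|\theta-\mathrm{id}\|<2$, then $\theta=\operatorname{Ad}w$ for a unitary operator $w$ with $\operatorname{Re}w\ge\frac12\sqrt{4-\|\theta-\mathrm{id}\|^2}$ [KR, Lemma 5 and Theorem 7].

Fix a faithful unital representation $M\subseteq\mathbb B(\mathcal H)$. By injectivity there is a ucp projection $P:\mathbb B(\mathcal H)\to M$. Let $Z$ be the centre of $M$, and put
$$N_g=\{x\in N: xm=\alpha_g(m)x\text{ for all }m\in N\}.$$
Then $\alpha_h(N_g)=N_{hgh^{-1}}$. For $x,y\in N_g$, both $x^*y$ and $xy^*$ are central. Hence $(x^*x)^2=(x^*x)(xx^*)=(xx^*)^2$, so $x^*x=xx^*$.

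**Lemma 1.** *Every nonzero ideal of $N\rtimes G$ has nonzero intersection with $A\rtimes G$.*

*Proof.* Let $R$ be an ideal with $R\cap(A\rtimes G)=0$. If $d\in R\cap(\tilde A\rtimes G)$, then $dA=0$, so $E(d^*d)A=0$ and $d=0$. Thus $\tilde A\rtimes G$ embeds in $(N\rtimes G)/R$.

Injectivity now gives a ucp map $\phi:N\rtimes G\to N$ that kills $R$ and equals $E$ on $\tilde A\rtimes G$. We take $\phi$ equivariant if $N=I_G(A)$. By rigidity $\phi$ fixes $N$, so it is an $N$-bimodule map. Therefore $\phi=E$, and faithfulness gives $R=0$. ∎

For $N=M$, the lemma applies to any group acting on $A$. The trivial group shows that nonzero ideals of $M$ have nonzero intersection with $A$.

**Lemma 2.**

- (a) *If $x\in M$ and $xa=\alpha_g(a)x$ for all $a\in A$, then $x\in M_g$.*
- (b) *For each ideal $I$ of $A$, $s(I)$ is central. The map $q\mapsto A\cap Mq$ is a bijection from the projections of $Z$ onto the regular ideals of $A$, with inverse $s$. It preserves orthogonality in both directions.*
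- (c) *The inclusion of $I$ extends to a unique unital \*-embedding $\mathcal M(I)\subseteq Ms(I)$.*

*Proof.* (a) By rigidity, conjugation by a unitary of $A'\cap M$ is trivial. So $A'\cap M=Z$, and in particular $x^*x\in Z$. Assume $\|x\|\le1$. The ucp map
$$m\mapsto x^*\alpha_g(m)x+(1-x^*x)m$$
fixes $A$, so $x^*\alpha_g(m)x=x^*xm$ for all $m\in M$. Expanding now gives $(\alpha_g(m)x-xm)^*(\alpha_g(m)x-xm)=0$.

(b) Unitaries of $\tilde A$ normalize $I$, so they commute with $s(I)$. Thus $s(I)\in Z$ and $I^\perp=A\cap M(1-s(I))$. For a projection $q\in Z$, the ideal $M(q-s(A\cap Mq))$ has zero intersection with $A$. So $s(A\cap Mq)=q$ by Lemma 1. Hence $I^{\perp\perp}=A\cap Ms(I)$, and the assertions follow.

(c) Let $\mathcal M(I)$ act on $\overline{I\mathcal H}$, and by zero on its complement. For $v\in\mathcal M(I)$, the element $s(I)P(v)$ is the unique $m\in Ms(I)$ with $ma=va$ for all $a\in I$. This description shows that the \*-preserving map $v\mapsto s(I)P(v)$ is unital, multiplicative and injective. ∎

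By (b), an ideal $I'\subseteq I$ is essential in $I$ exactly when $s(I')=s(I)$. By uniqueness, the embeddings in (c) respect automorphisms and restriction to essential ideals. So the norms in (V$_c$) may be computed in $M$.

Also by (b), blocks of $A$ and blocks of $M$ both correspond to pairs $(q,H)$, where $q$ is a nonzero central projection with
$$\alpha_g(q)=q\quad(g\in H),\qquad q\,\alpha_g(q)=0\quad(g\notin H).\tag{1}$$
We write marked blocks as $(q,H,r)$, and use the same notation in $I_G(A)$.

## 3. The equivalence of (O) and (U)

We use two auxiliary conditions on $N$.

- **(F)** There are $x_g\in N_g$ $(g\in G)$ with $\alpha_h(x_g)=x_{hgh^{-1}}$, such that the finite sums $\sum_{g\in F}x_g^*x_g$ are uniformly bounded and $x_g\neq0$ for some $g\ne e$.
- **(W)** There are a marked block $(q,H,r)$ and a nonzero $\Gamma$-invariant $x\in N_rq$.

Clearly (U) implies (W). We prove (O) ⇒ (F) ⇒ (U) and (W) ⇒ (O).

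**Proposition 3.** (O) *implies* (F) *in $M$.*

*Proof.* The set $\Lambda=\{k\in K_+:\|k\|<1\}$ is upward directed. It is invariant under conjugation by unitaries of $\tilde A\rtimes G$. For finite $F\subseteq G$, define a matrix over $M$ by
$$X^F=\sup_{k\in\Lambda}\,[E(\lambda_sk\lambda_t^*)]_{s,t\in F}.$$
Then $0\le X^F\le1$. By (T2), the entry $X_{s,t}$ does not depend on $F$.

Conjugate $\Lambda$ by $\lambda_h$ and by unitaries $v\in\tilde A$, and use the equivariance of $E$. This gives
$$X_{sh,th}=X_{s,t},\qquad \alpha_s(v)X_{s,t}\alpha_t(v)^*=X_{s,t},\qquad \alpha_h(X_{s,t})=X_{hs,ht}.$$
Put $x_g=X_{g,e}$. Then $X_{s,t}=x_{st^{-1}}$ and $\alpha_h(x_g)=x_{hgh^{-1}}$, and $x_g\in M_g$ by Lemma 2(a). If $e\in F$, the sum $\sum_{g\in F}x_g^*x_g$ is a diagonal entry of $(X^F)^2$, so it is at most $1$.

Suppose that $x_g=0$ for all $g\ne e$. For a finite sum $d=\sum a_s\lambda_s$, (T2) gives
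$$\sup_{k\in\Lambda}E(dkd^*)=\sum_{s,t}a_sX_{s,t}a_t^*=x_eE(dd^*).$$
For $l\in L$ we have $dkd^*=(d-l)k(d-l)^*$, so $\|x_eE(dd^*)\|\le\|d-l\|^2$. Letting $d\to l$ gives $x_eE(ll^*)=0$, and hence $x_eE(L)=0$. Since $0\le E(k)\le x_e$ for $k\in\Lambda$, we get $E(K)E(L)=0$, a contradiction. ∎

**Proposition 4.** (F) *in $N$ implies* (U) *with $N$ in place of $M$.*

*Proof.* Choose $\varepsilon>0$ such that the central projections
$$p_g=s\big((|x_g|-\varepsilon)_+\big),\qquad g\neq e,$$
are not all zero. For finite $F\subseteq G\setminus\{e\}$, put $p_F=\prod_{g\in F}p_g$. Then
$$\varepsilon^2|F|\,p_F\le\sum_{g\in F}x_g^*x_g.$$
So there is a nonempty $F$ of largest size with $q:=p_F\ne0$.

Let $H=\{h:hFh^{-1}=F\}$. If $h\in H$, then $\alpha_h(q)=q$. Otherwise $q\alpha_h(q)=p_{F\cup hFh^{-1}}=0$, by maximality. This proves (1).

Take $r\in F$. The element $q|x_r|$ is invertible in $Nq$, so $u=x_r(q|x_r|)^{-1}$ is a unitary of $Nq$ lying in $N_r$. From $u=uq=\alpha_r(q)u$ we get $q\alpha_r(q)\ne0$, so $r\in H$. The $H$-conjugacy class of $r$ lies in $F$. Finally, $\Gamma$ fixes $q$ and $x_r$, so it fixes $u$. ∎

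**Proposition 5.** (W) *in $N$ implies* (O).

*Proof.* By (1), the corner $q(N\rtimes G)q$ is the closed span of the sets $Nq\lambda_h$, $h\in H$. The finite sum
$$b=\sum_{h\Gamma\in H/\Gamma}\alpha_h(x)^*\lambda_{hrh^{-1}}$$
lies in this corner. It commutes with $N$ and with $\lambda_h$ for $h\in H$, so it is central in the corner. Also $b\ne0$ and $E(b)=0$.

Replacing $b$ by its real or imaginary part, we may assume $b=b^*$. Then
$$b_+(N\rtimes G)b_-=b_+\,q(N\rtimes G)q\,b_-=0,\qquad E(b_+)=E(b_-)\ne0.$$
So $b_+$ and $b_-$ generate orthogonal ideals of $N\rtimes G$.

It remains to descend to $A\rtimes G$. Let $K$ be the intersection of $A\rtimes G$ with the ideal generated by $b_+$. It is nonzero by Lemma 1. The projection $p=s(E(K))$ is $G$-invariant and commutes with $A$. Rigidity, applied to $\operatorname{Ad}(2p-1)$, shows that $p$ is central in $N$, hence in $N\rtimes G$.

Since $E(pK)=E(K)\ne0$, we have $pb_+\ne0$. Thus $E(pb_-)=E(pb_+)\ne0$. Let $L$ be the intersection of $A\rtimes G$ with the ideal generated by $pb_-$. Then $KL=0$, and $E(L)p=E(L)\ne0$ by Lemma 1. By the definition of $p$, this gives $E(L)E(K)\neq0$. Taking adjoints proves (O). ∎

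## 4. From (U) to the intrinsic conditions

Assume (U), with data $(q,H,r)$ and $u$, and put $J=A\cap Mq$. Let $\mathbb Z$ act by the powers of $\alpha_r$, and let $\lambda$ be the canonical generating unitary of $\tilde A\rtimes\mathbb Z$. Since $\alpha_r=\operatorname{Ad}u$ on $Mq$, we have the usual identification
$$Mq\rtimes\mathbb Z=C(\mathbb T,Mq),\qquad m\lambda^n\longleftrightarrow(z\mapsto z^nmu^n).$$
Under it, $E$ is integration against normalized Haar measure.

For $0<\varepsilon<1/3$, put
$$\Omega=\{z\in\mathbb T:|z-1|<\varepsilon\},\qquad K=(A\rtimes\mathbb Z)\cap C_0(\Omega,Mq).$$
Then $K$ is an ideal of $\tilde A\rtimes\mathbb Z$, and $E(K)\subseteq J$. Lemma 1, applied to the ideal $C_0(\Omega,Mp)$ of $M\rtimes\mathbb Z$, shows:
$$\text{for each nonzero projection }p\in Zq\text{ there is }k\in K\text{ with }k=pk\ne0.\tag{2}$$

**Proposition 6.** (U) *implies* (D).

*Proof.* Take $\varepsilon=1/8$. Let $p\in Zq$ be a nonzero $\Gamma$-invariant projection, and choose $k$ as in (2). A partition of unity gives $f\in C(\mathbb T)$, supported within distance $\varepsilon$ of some $\zeta\in\mathbb T$, with $k'=f(\lambda)k\ne0$. Here $k'\in K$ and $k'(z)=f(zu)k(z)$.

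Using functional calculus in $Mq$, put
$$y=(|u-\zeta|-2\varepsilon)_+,\qquad B_p=\{a\in A\cap Mp: ya=ay=0\}.$$
Then $B_p$ is a $\Gamma$-invariant hereditary C\*-subalgebra of $J$. For $z\in\Omega$ we have $yf(zu)=0$. Hence $yk'=0$, and $B_p$ contains $E(k'k'^*)\neq0$.

For $a\in B_p$,
$$\|(u-\zeta)a\|=\|(|u-\zeta|-y)a\|\le2\varepsilon\|a\|,$$
and likewise $\|a(u-\zeta)\|\le2\varepsilon\|a\|$. Therefore
$$\|\alpha_r(a)-a\|=\|ua-au\|\le\tfrac12\|a\|.\tag{3}$$

Choose a maximal family of nonzero $\Gamma$-invariant hereditary subalgebras of $J$ that satisfy (3) and generate mutually orthogonal ideals. Their $c_0$-sum $B$ is hereditary, is $\Gamma$-invariant, and satisfies (3). Let $I$ be the ideal it generates. If $p=q-s(I)$ were nonzero, $B_p$ would enlarge the family. So $I$ is essential in $J$.

By (T3b), $\delta=\log(\alpha_r|_B)$ is a \*-derivation. It commutes with $\Gamma$, being a power series in $\alpha_r|_B-\mathrm{id}$. ∎

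**Proposition 7.** *If $A$ is separable,* (U) *implies* (V$_c$) *for every $c>0$.*

*Proof.* Let $I=\overline{E(K)}$, an ideal of $J$. By (2), $s(I)=q$. The group $\Gamma$ acts on $M\rtimes\mathbb Z$ through the coefficients, preserving $A\rtimes\mathbb Z$. Since it fixes $u$, it acts pointwise on $C(\mathbb T,Mq)$. So $K$ and $I$ are $\Gamma$-invariant.

It suffices to find a unitary $v\in\mathcal M(I)$ with $\|v-u\|\le6\varepsilon$. Then $\varepsilon_1,\varepsilon_2\le12\varepsilon$, and $\varepsilon$ is arbitrary.

*Local approximation.* As $K$ is separable, it has a strictly positive element $k$. Then $t=E(k)$ is strictly positive in $I$, since a positive functional that kills $t$ kills $E(K)$. Put
$$k_m=(t+\tfrac1m)^{-1/2}\,k\,(t+\tfrac1m)^{-1/2}\in K_+,\qquad a_m=E(k_m),\qquad b_m=E(k_m\lambda)\in I.$$
The elements $a_m=t(t+\frac1m)^{-1}$ form an increasing approximate unit of $I$. Since $k_m$ is positive and vanishes outside $\Omega$, the Cauchy–Schwarz inequality gives
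$$\|b_m-a_mu\|=\Big\|\int(z-1)k_m(z)\,dz\Big\|\le\varepsilon\Big\|\int k_m(z)\,dz\Big\|\le\varepsilon.$$

*Gluing.* Both $(a_m)$ and $(\alpha_r(a_m))$ are approximate units of $I$, so their difference tends weakly to zero. By Mazur's theorem, convex combinations over successive disjoint intervals of indices give an increasing approximate unit $(e_n)$ with $\|\alpha_r(e_n)-e_n\|$ as small as we wish for each $n$.

Put $e_0=0$ and $d_n=(e_n-e_{n-1})^{1/2}$. By uniform continuity of the square root, we can arrange that
$$\sum_n\|ud_n-d_nu\|\le\varepsilon.$$
Choose $m(n)$ with $\|d_na_{m(n)}-d_n\|\le2^{-n}\varepsilon$.

Since $\sum d_n^2=1$ strictly and $(b_m)$ is bounded, the series $w=\sum_nd_nb_{m(n)}d_n$ converges strictly in $\mathcal M(I)$. Its partial sums $w_j$ satisfy
$$w_j-ue_j=\sum_{n\le j}d_n(b_{m(n)}-a_{m(n)}u)d_n+\sum_{n\le j}(d_na_{m(n)}-d_n)ud_n+\sum_{n\le j}(d_nu-ud_n)d_n.$$
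Each sum has norm at most $\varepsilon$; for the first, use $\sum_{n\le j} d_n^2\le1$. So $\|(w-u)a\|\le3\varepsilon\|a\|$ for $a\in I$. In particular,
$$(w-u)e_n(w-u)^*\le9\varepsilon^2.$$

The supremum $y\le q$ of $(e_n)$ in $M$ satisfies $0\le a^*(q-y)a\le a^*(q-e_n)a\to0$ for $a\in I$. Since $s(I)=q$, this forces $y=q$. Now (T2) gives $\|w-u\|\le3\varepsilon<1$.

Thus $w$ is invertible in $Mq$, hence in $\mathcal M(I)$, and $\||w|-q\|\le3\varepsilon$. Take $v=w|w|^{-1}$. ∎

## 5. From the intrinsic conditions to (W)

Both proofs use the following observation. Suppose $(t_h)_{h\in\Gamma}$ is a bounded family of self-adjoint elements of $Z$ satisfying the cocycle identity $t_{hk}=t_h+\alpha_h(t_k)$. Then its supremum $t\in Z$ satisfies
$$\alpha_h(t)=\sup_k\,(t_{hk}-t_h)=t-t_h.\tag{4}$$

**Proposition 8.** (D) *implies* (W) *in $M$.*

*Proof.* Let $p=s(B)\ne0$, and let $z\le s(J)$ be the smallest central projection above $p$. Both are $\Gamma$-invariant, and multiplication by $p$ is injective on $Zz$.

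*Claim.* Let $g\in G$. If a unitary $y$ of $pMp$ satisfies $yb=\alpha_g(b)y$ for all $b\in B$, then $y=xp$ for some $x\in M_gz$.

To see this, put
$$w(ab\xi)=\alpha_g(ab)y\xi\qquad(a\in\tilde A,\ b\in B,\ \xi\in\mathcal H).$$
This preserves inner products, because $B\tilde AB\subseteq B$ and $y^*\alpha_g(b)y=b$ for $b\in B$. So $w$ extends to an isometry on the closed span of these vectors. That subspace reduces $A$. Set $w=0$ on its complement.

Then $wa=\alpha_g(a)w$ for $a\in A$, and $wb=yb$ for $b\in B$. The element $x=zP(w)$ satisfies the same identities. Hence $x\in M_g$ by Lemma 2(a), and $xp=y$. This proves the claim.

Taking $g=e$, and recalling that a unital C\*-algebra is spanned by its unitaries, we get $B'\cap pMp=Zp$.

By (T3a), $\delta=i[d,\cdot\,]$ for a self-adjoint $d\in\mathbb B(\mathcal H)$. Replacing $d$ by $pP(d)p$, we may assume $d\in pMp$. For $h\in\Gamma$, the element $\alpha_h(d)$ also implements $\delta$. So
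$$\alpha_h(d)-d=t_hp$$
for a unique self-adjoint $t_h\in Zz$. These elements satisfy the cocycle identity and $\|t_h\|\le2\|d\|$.

By (4), $d+tp$ is $\Gamma$-invariant, and it still implements $\delta$. So $y=p\exp(i(d+tp))$ is a $\Gamma$-invariant unitary of $pMp$ that implements $\alpha_r$ on $B$. The claim gives a nonzero $x\in M_rz$ with $xp=y$.

For $h\in\Gamma$, the element $x'=\alpha_h(x)-x\in M_rz$ satisfies $x'p=0$. Since $x'^*x'\in Zz$, it follows that $x'=0$. ∎

**Proposition 9.** (V$_{\sqrt3}$) *implies* (W) *in $M$. Separability is not needed.*

*Proof.* The essentiality hypothesis says that the central projection $p=s(I)\le s(J)$ is $\Gamma$-invariant. Regard $v$ as a unitary of $Mp$. The inequality forces $\varepsilon_1<2$. Put $\kappa=\frac12\sqrt{4-\varepsilon_1^2}>0$.

Apply (T3c) to $\theta=\alpha_r|_I\circ\operatorname{Ad}v^*$ on $\overline{I\mathcal H}$, and extend the resulting unitary $w$ by the identity on the complement. Then $y=pP(w)$ satisfies
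$$\|y\|\le1,\qquad\operatorname{Re}y\ge\kappa p,\qquad ya=\theta(a)y\quad(a\in I).$$
So $x=yv$ is invertible in $Mp$, and $xa=\alpha_r(a)x$ for $a\in I$. For $a\in A$, it follows that $(xa-\alpha_r(a)x)I=0$, and hence $xa=\alpha_r(a)x$. By Lemma 2(a), $x\in M_r$.

Thus $|x|\le p$ is central, and $u=|x|^{-1}x$ is a unitary of $Mp$ lying in $M_r$. It satisfies $\operatorname{Re}(uv^*)=|x|^{-1}\operatorname{Re}y\ge\kappa p$. Therefore $\|u-v\|\le\sqrt{2-2\kappa}$, and
$$\|\alpha_h(u)-u\|\le2\sqrt{2-2\kappa}+\varepsilon_2<\sqrt3\qquad(h\in\Gamma).$$

Since $u^*\alpha_h(u)$ is central, we can write $\alpha_h(u)=ue^{it_h}$ with $t_h\in Zp$ self-adjoint and $\|t_h\|<2\pi/3$. The element $t_{hk}-t_h-\alpha_h(t_k)$ has spectrum in $2\pi\mathbb Z$ and norm less than $2\pi$, so it is zero. By (4), $ue^{it}$ is a nonzero $\Gamma$-invariant element of $M_rp$. ∎

## 6. Proof of the theorem

Section 3 shows that (O), (U), and (W) in $M$ are equivalent. Propositions 6 and 8 add (D). Propositions 7 and 9 add (V$_c$) for separable $A$ and $0<c\le\sqrt3$.

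**Part 1.** Clearly (O) rules out primality. Conversely, let $K,L$ be nonzero orthogonal ideals of $A\rtimes G$. The closures of $E(K)$ and $E(L)$ are nonzero invariant ideals of $A$. If the action is prime, their product is nonzero, which is (O).

The action on $M$ is then also prime, since nonzero ideals of $M$ have nonzero intersection with $A$. For a prime action, every nonzero invariant ideal is essential, because its annihilator is invariant. So the translates of any block generate an essential ideal.

**Part 2.** Assume (O), and put $I=\overline{E(L)}$. The regular ideal
$$R=(L+I^\perp\rtimes G)^\perp$$
contains $KI$, which is nonzero because $E(K)I\ne0$. An element of $R\cap A$ annihilates both $E(L)$ and $I^\perp$, so it is zero. Thus the regular ideal intersection property fails.

Conversely, let $K\ne0$ be regular with $K\cap A=0$, and put $L=K^\perp$. Suppose $E(K)E(L)=0$. For $a\in E(K)$ and $l\in L$ we get $E(all^*a^*)=0$, so $al=0$. Then $E(K)\subseteq L^\perp\cap A=K\cap A=0$, contradicting faithfulness. So (O) holds.

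**Part 3.** By part 2, (O) rules out the ideal intersection property. Conversely, let $K\ne0$ be an ideal of $A\rtimes G$ with $K\cap A=0$, and take $N=I_G(A)$.

The algebra $\tilde A$ embeds equivariantly in $(\tilde A\rtimes G)/K$. Extend the inclusion $\tilde A\subseteq N$ to an equivariant ucp map on this quotient, pull it back to $\tilde A\rtimes G$, and extend again. We obtain an equivariant ucp map $\phi:N\rtimes G\to N$ that fixes $A$ and kills $K$. By rigidity it fixes $N$. Hence the elements $x_g=\phi(\lambda_g)$ lie in $N_g$ and satisfy $\alpha_h(x_g)=x_{hgh^{-1}}$.

Since $\phi\ne E$, the set $S=\{g\ne e:x_g\ne0\}$ is nonempty. By Zorn's lemma, choose a normal subgroup $Q$ maximal among those disjoint from $S$. Then $G/Q$ is nontrivial, so its elements with finite conjugacy class form a nontrivial normal subgroup. By maximality, the preimage of that subgroup contains some $r\in S$. The conjugacy class of $r$ is therefore covered by finitely many cosets of $Q$.

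Let $F$ be a finite subset of one coset. Then $\phi(\lambda_s^*\lambda_t)=0$ for distinct $s,t\in F$. With $y=1-\sum_{s\in F}\lambda_sx_s^*$, this gives
$$0\le\phi(y^*y)=1-\sum_{s\in F}x_sx_s^*=1-\sum_{s\in F}x_s^*x_s.$$
So the family that equals $x_g$ on the conjugacy class of $r$, and zero elsewhere, satisfies (F) in $N$. Propositions 4 and 5 give (O). ∎

**Sharpness of $\sqrt3$.** Let $G=(\mathbb Z/3)^2$ act on the $3\times3$ matrices $A$ by conjugation with the clock and shift matrices. Here $M=A$, and the only block is $(A,G)$. Each $r\ne e$ is implemented by a unitary $v$, unique up to a scalar. Its translates are $v,\omega v,\omega^2v$, where $\omega=e^{2\pi i/3}$. So (U) fails. But $\varepsilon_1=0$ and $\varepsilon_2=\sqrt3$, so (V$_c$) holds for every $c>\sqrt3$.
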